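\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of uniqueness of fat-tailed self-similar profiles to Smoluchowski's coagulation equation for kernels close to constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Throm proved that Smoluchowski's coagulation equation with kernel $K=2+\eps W$, where $W$ has homogeneity zero and may be unbounded, has at most one self-similar profile with a given algebraic tail if $\eps$ is small. We give an elementary proof of this theorem under weaker assumptions. The difference of the equations for two profiles is tested with a single function, and the unbounded part of the perturbation is absorbed by its own loss term. Neither a linearised operator nor a boundary layer has to be studied.
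\end{abstract}

\section{Introduction}

Smoluchowski's coagulation equation~\cite{Smo17}
\begin{equation}\label{eq:Smol}
 \del_t\phi(x,t)=\frac12\int_0^xK(x-y,y)\phi(x-y,t)\phi(y,t)\dd y-\phi(x,t)\int_0^\infty K(x,y)\phi(y,t)\dd y
\end{equation}
governs the density $\phi(x,t)$ of clusters of size $x>0$ when clusters of sizes $x$ and $y$ merge at rate $K(x,y)$. We consider kernels of homogeneity zero. The basic examples are $K=2$ and the Brownian kernel
\begin{equation}\label{eq:Brown}
 K(x,y)=2+(x/y)^{1/3}+(y/x)^{1/3}.
\end{equation}

\subsection{Self-similar profiles with fat tails}

For such kernels the large-time behaviour of~\eqref{eq:Smol} is expected to be given by solutions of the form $\ell^{-1-\rho}f(x/\ell)$ with $\ell=(\rho t)^{1/\rho}$. In integrated form, the equation for the profile $f$ is
\begin{equation}\label{eq:profile}
 x^2f(x)=(1-\rho)M_f(x)+J_f(x),
\end{equation}
where
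\begin{equation*}
 M_f(x)=\int_0^xyf(y)\dd y,\qquad J_f(x)=\int_0^x\int_{x-y}^\infty yK(y,z)f(y)f(z)\dd z\dd y.
\end{equation*}
The value $\rho=1$ corresponds to finite mass. For $\rho\in(0,1)$ the profiles decay like $x^{-1-\rho}$ and are called fat-tailed. Equation~\eqref{eq:profile} is invariant under $f\mapsto af(a\,\cdot)$, so a uniqueness statement has to fix the amplitude of the tail.

\subsection{Earlier work on existence and uniqueness}

Menon and Pego~\cite{MeP04} classified the profiles for $K=2$. Fat-tailed profiles for non-solvable kernels were constructed in~\cite{NiV13,NTV16}, and their tails were determined in~\cite{Thr17}.

For kernels close to constant, uniqueness of profiles with finite mass goes back to~\cite{NiV14,NTV15}. Throm~\cite{Thr19} later gave a shorter and more general proof in weighted $L^1$ spaces, and Ca\~nizo and Throm~\cite{CaT21} proved convergence to the profile for bounded perturbations. Laurençot~\cite{Lau18} obtained uniqueness, again with finite mass, for the kernels $2(xy)^{-a}$ with $a>0$.

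Uniqueness of fat-tailed profiles for kernels close to constant is the main theorem of Throm's memoir~\cite{Thr21}, and we know of no other proof. That proof represents the perturbation as a Laplace integral, shows that all profiles are close to the explicit one for $K=2$, and inverts the linearised operator. Its longest part controls a boundary layer at $x=0$. The last three of these steps are also present in the finite-mass proof of~\cite{Thr19}.

\subsection{Assumptions on the kernel $K$}

As in~\cite{Thr21}, let $W$ be continuous, symmetric and homogeneous of degree zero, and let
\begin{equation}\label{eq:A1}
 K=2+\eps W,\qquad 0\le\eps\le1,\qquad 0\le W(x,y)\le(x/y)^\alpha+(y/x)^\alpha
\end{equation}
for some $\alpha\in[0,1)$. Our only further assumption is
\begin{equation}\label{eq:A2}
 W\in C^1\bigl((0,\infty)^2\bigr)\qquad\text{and}\qquad|x\del_xW(x,y)|\le W(x,y).
\end{equation}
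In~\cite{Thr21} it is assumed instead that
\begin{equation}\label{eq:analytic}
 w=W(\cdot,1)\text{ extends holomorphically to }\C\setminus(-\infty,0],\text{ with }\Re w(\xi)\ge0\text{ for }\Re\xi>0,
\end{equation}
together with growth bounds for $w$ and $w'$, a Hölder condition on $w'$ up to the cut, and the asymptotics $w(\xi)\sim C_W\xi^{-\alpha}$ as $\xi\to0$. These hypotheses are stronger than ours.

\begin{lemma}\label{Lem:Pick}
Condition~\eqref{eq:analytic} implies~\eqref{eq:A2}.
\end{lemma}

\begin{proof}
By the Schwarz--Pick lemma, a holomorphic map $p$ of the right half-plane into itself satisfies $|p'(\xi)|\le\Re p(\xi)/\Re\xi$. Take $p=w+\delta$ and let $\delta\downarrow0$. This gives $|\xi w'(\xi)|\le w(\xi)$ for real $\xi>0$, which is~\eqref{eq:A2} because $W(x,y)=w(x/y)$.
\end{proof}

\subsection{Main result}

We work with the notion of profile from~\cite{Thr21}, and identify functions that agree almost everywhere.

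\begin{definition}\label{Def:profile}
Let $\rho\in(\alpha,1)$. A \emph{profile} is a function $f\ge0$, $f\not\equiv0$, with $xf\in L^1_{\mathrm{loc}}([0,\infty))$ and $\int_1^\infty x^\alpha f\dd x<\infty$, which solves~\eqref{eq:profile} almost everywhere. It is \emph{normalised} if
\begin{equation}\label{eq:norm}
 \lim_{x\to\infty}x^{\rho-1}M_f(x)=c_\rho:=\frac{\rho^2}{\Gamma(2-\rho)}.
\end{equation}
\end{definition}

The limit~\eqref{eq:norm} is part of the normalisation imposed in~\cite{Thr21}. Every profile satisfies it after rescaling~\cite{Thr17}, but we do not use this fact.

\begin{theorem}\label{Thm:main}
Let $\rho\in[1/2,1)$ and $\alpha\in[0,\rho)$, and let $K$ satisfy~\eqref{eq:A1} and~\eqref{eq:A2}. Put $\eta=(1-\rho)/14$. If $\eps\le(\eta/8)^{1+1/\eta}$, then there is at most one normalised profile.
\end{theorem}

By Lemma~\ref{Lem:Pick}, this contains the main theorem of~\cite{Thr21}, in which $\alpha\in[0,1/2)$ and $\rho\in(1/2,1)$. The proof uses no result on coagulation equations from the literature.

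\subsection{Outline of the ideas and of the proof}

Two normalised profiles have the same leading tail, so their difference has a finite moment of some order $\beta>\rho$. We measure this difference by a weighted $L^1$ norm $D$ of a primitive, and test~\eqref{eq:profile} with the function $\varphi$ that realises $D$ by duality. The linear terms give exactly $(\beta-\rho)D$.

In the simplest version $\varphi'(x)=\pm x^{\beta-1}$ with $\beta<1$. One integration by parts turns the coagulation term into
\begin{equation*}
 K(x,y)\bigl(\varphi'(x+y)-\varphi'(x)\bigr)+\del_xK(x,y)\bigl(\varphi(x+y)-\varphi(x)-\varphi(y)\bigr).
\end{equation*}
The first summand has a favourable sign for every kernel. The second is small except when $x\ll y$, which is the region of the boundary layer in~\cite{Thr21}. There the first summand has size $Kx^{\beta-1}$ and the second has size at most about $|x\del_xK|x^{\beta-1}/\beta$. Under~\eqref{eq:A2} the first just fails to dominate the second. Inserting a factor $x^{-s}$ in the primitive replaces $1/\beta$ by $1/(\beta+s)$ at a cost of order $s$. We therefore take $\beta$ slightly below $1$ and $\beta+s$ slightly above $1$.

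Distances of this type, and the method of testing with the sign of a primitive, are due to Fournier and Laurençot~\cite{FoL06}, who used them for the Cauchy problem. The closest earlier argument for profiles is~\cite{Lau18}. It applies this method to $\int_x^\infty z^{-a}f(z)\dd z$ and relies on the product form of the kernel $2(xy)^{-a}$. The gain from scaling, here the factor $\beta-\rho$, is also the mechanism behind the contraction in Laplace norms for solvable kernels in~\cite{CLT21}. Our bound on $\int f\dd x$ is obtained as in~\cite{Thr21}. What we add is the absorption of the singular perturbation just described, together with the choice of $\beta$ and $s$.

Section~\ref{Sec:setup} fixes the notation. Section~\ref{Sec:main} states three propositions and deduces Theorem~\ref{Thm:main} from them. They are proved in Sections~\ref{Sec:bounds}--\ref{Sec:pointwise}. Section~\ref{Sec:further} records two by-products.

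\section{Functional setup and preliminaries}\label{Sec:setup}

Integrals without limits are taken over $(0,\infty)$. We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, and $r=y/x$. From now on $K$ is a $C^1$ kernel satisfying~\eqref{eq:A1}, so that
\begin{equation}\label{eq:K}
 2\le K(x,y)\le4\Bigl(\frac{x\vee y}{x\wedge y}\Bigr)^\alpha.
\end{equation}
The parameters $\beta$ and $s$ satisfy
\begin{equation}\label{eq:par}
 \alpha<\rho<\beta<1\wedge2\rho,\qquad s\ge0.
\end{equation}

\subsection{The distance and its test functions}

For two normalised profiles $f_1$ and $f_2$ put
\begin{equation*}
 g=f_1-f_2,\quad h=\frac{f_1+f_2}2,\quad G(x)=\int_x^\infty z^{-s}g(z)\dd z,\quad D=\int x^{\beta+s-1}|G(x)|\dd x.
\end{equation*}
The function $G$ is locally absolutely continuous and $g=-x^sG'$. In particular, $D=0$ implies $f_1=f_2$.

To a measurable function $\sigma\colon(0,\infty)\to\{-1,0,1\}$ we associate
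\begin{equation}\label{eq:phi}
 \varphi(x)=x^{-s}\int_0^xt^{\beta+s-1}\sigma(t)\dd t.
\end{equation}
This function is locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:phi:prop}
 x\varphi'+s\varphi=x^\beta\sigma,\qquad|\varphi|\le Ax^\beta,\qquad|\varphi'|\le Bx^{\beta-1},
\end{equation}
with $A=1/(\beta+s)$ and $B=1+sA\le2$. For any function $\varphi$ we write
\begin{equation*}
 \Delta_\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y).
\end{equation*}
Since $\beta<1$, the function~\eqref{eq:phi} satisfies $|\varphi(x+y)-\varphi(y)|\le Bxy^{\beta-1}$. Hence
\begin{equation}\label{eq:Delta}
 |\Delta_\varphi(x,y)|\le x^\beta(A+Br^{\beta-1})\qquad\text{and}\qquad|\Delta_\varphi(x,y)|\le(A+B)(x\wedge y)^\beta,
\end{equation}
where the second bound follows from the first by symmetry.

\subsection{Testing the equation}

Let $\varphi$ be any locally Lipschitz function with $\varphi(x)/x\to0$ as $x\to\infty$, and put $\chi=-(\varphi/x)'$, so that $x^2\chi=\varphi-x\varphi'$. Exchanging the order of integration gives
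\begin{align}
 \int\chi M_f\dd x&=\int yf(y)\int_y^\infty\chi\dd x\dd y=\int\varphi f\dd y,\label{eq:test:M}\\
 \int\chi J_f\dd x&=\iint K(y,z)\Bigl(\varphi(y)-\frac{y\,\varphi(y+z)}{y+z}\Bigr)f(y)f(z)\dd y\dd z\notag\\
 &=-\frac12\iint K(y,z)\Delta_\varphi(y,z)f(y)f(z)\dd y\dd z.\label{eq:test:J}
\end{align}
The last step is symmetrisation in $y$ and $z$. If $f\ge0$ and $\chi\ge0$, both identities hold in $[0,\infty]$ by Tonelli's theorem. By Fubini's theorem, \eqref{eq:test:M} also holds for signed $f$ and $\chi$ if $\int|\chi|M_{|f|}\dd x<\infty$, and~\eqref{eq:test:J} holds for $f\ge0$ and signed $\chi$ if $\int|\chi|J_f\dd x<\infty$.

\section{Uniqueness of profiles -- Proof of Theorem~\ref{Thm:main}}\label{Sec:main}

\subsection{The three ingredients}

The first statement collects the information we need on the profiles. Only the bound in~(i) has to be quantitative.

\begin{proposition}\label{Prop:bounds}
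Assume~\eqref{eq:par}. Then
\begin{enumerate}
 \item[(i)] $\int h\dd x\le2\rho/\inf K\le\rho$;
 \item[(ii)] $\iint K(x,y)(x\wedge y)^\beta h(x)h(y)\dd x\dd y<\infty$, and $\int x^{\beta-2}J_{f_j}\dd x<\infty$ for $j=1,2$;
 \item[(iii)] $\int x^\beta|g|\dd x<\infty$.
\end{enumerate}
\end{proposition}

The second statement reduces uniqueness to a pointwise inequality in which no profile appears.

\begin{proposition}\label{Prop:distance}
Assume~\eqref{eq:par} and let $\Lambda\ge0$. Suppose that for every $\sigma$ and every $y>0$ the function~\eqref{eq:phi} satisfies
\begin{equation}\label{eq:pointwise}
 \sigma(x)\,(x\del_x+s)\bigl(K\Delta_\varphi\bigr)(x,y)\le\Lambda x^\beta\qquad\text{for almost every }x>0.
\end{equation}
Then $D<\infty$ and $(\beta-\rho)D\le\Lambda D\int h\dd x$.
\end{proposition}

The third statement verifies this inequality.

\begin{proposition}\label{Prop:pointwise}
Under the assumptions of Theorem~\ref{Thm:main}, the inequality~\eqref{eq:pointwise} holds with $\beta=1-\eta$, $s=2\eta$ and $\Lambda=13\eta$.
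\end{proposition}

\subsection{Proof of Theorem~\ref{Thm:main}}

Let $f_1$ and $f_2$ be normalised profiles, and take $\beta=1-\eta$ and $s=2\eta$. Then $\beta-\rho=13\eta>0$ and $\beta<1\le2\rho$, so~\eqref{eq:par} holds. The three propositions give $D<\infty$ and
\begin{equation*}
 13\eta D\le13\eta\rho D.
\end{equation*}
Since $\rho<1$, we conclude that $D=0$, and so $f_1=f_2$.\qed

\section{Bounds on self-similar profiles -- Proof of Proposition~\ref{Prop:bounds}}\label{Sec:bounds}

Let $f$ be either of the two profiles.

\paragraph{Proof of (i).}
For $q>0$ take $\varphi(x)=1-\ee^{-qx}$. Then $\varphi/x$ is decreasing, so $\chi\ge0$, and $-\Delta_\varphi(y,z)=\varphi(y)\varphi(z)$. The number $Q=\int\varphi f\dd x$ is positive and finite by Definition~\ref{Def:profile}. Multiply~\eqref{eq:profile} by $\chi$ and integrate. By~\eqref{eq:test:M} and~\eqref{eq:test:J},
\begin{equation*}
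 Q\ge\int(\varphi-x\varphi')f\dd x=(1-\rho)Q+\frac12\iint K(y,z)\varphi(y)\varphi(z)f(y)f(z)\dd y\dd z\ge(1-\rho)Q+\frac{\inf K}2Q^2.
\end{equation*}
Thus $Q\le2\rho/\inf K$, and~(i) follows by monotone convergence as $q\to\infty$.

\paragraph{Proof of (ii).}
By~\eqref{eq:norm} we have $\int_X^{2X}f\dd x\le M_f(2X)/X\le CX^{-\rho}$ for $X\ge1$. Summing over dyadic $X$ and using~(i), we get $\int x^\gamma h\dd x<\infty$ for all $\gamma\in[0,\rho)$. Put $a=\alpha\vee(\beta/2)$, so that $0<\beta-a\le a<\rho$. By~\eqref{eq:K},
\begin{equation*}
 K(x,y)(x\wedge y)^\beta\le4(x\vee y)^a(x\wedge y)^{\beta-a}\le4\bigl(x^ay^{\beta-a}+x^{\beta-a}y^a\bigr),
\end{equation*}
which proves the first claim. For the second, apply~\eqref{eq:test:J} to $\varphi(x)=x^\beta$. Here $\chi=(1-\beta)x^{\beta-2}\ge0$ and $-\Delta_\varphi(y,z)\le(y\wedge z)^\beta$, while $f\le2h$.

\paragraph{Proof of (iii).}
Since $M_f'=xf$, equation~\eqref{eq:profile} says that $(x^{\rho-1}M_f)'=x^{\rho-2}J_f$. We integrate this from $x$ to $\infty$, use~\eqref{eq:norm}, and insert the resulting formula for $M_f$ into~\eqref{eq:profile}. This gives
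\begin{equation*}
 x^2f(x)-(1-\rho)c_\rho x^{1-\rho}=J_f(x)-(1-\rho)x^{1-\rho}\int_x^\infty t^{\rho-2}J_f(t)\dd t.
\end{equation*}
Multiplying by $x^{\beta-2}$ and using Tonelli's theorem and~(ii), we find
\begin{equation*}
 \int x^\beta\bigl|f(x)-(1-\rho)c_\rho x^{-1-\rho}\bigr|\dd x\le\Bigl(1+\frac{1-\rho}{\beta-\rho}\Bigr)\int x^{\beta-2}J_f\dd x<\infty.
\end{equation*}
The same power law is subtracted from $f_1$ and from $f_2$, so~(iii) follows.\qed

\section{The distance estimate -- Proof of Proposition~\ref{Prop:distance}}\label{Sec:distance}

We have $x^s|G(x)|\le\int_x^\infty|g|\dd z$. Together with Proposition~\ref{Prop:bounds}(i) and~(iii), this shows that $D\le\beta^{-1}\int x^\beta|g|\dd x<\infty$ and that
\begin{equation}\label{eq:G}
 x^sG(x)\text{ is bounded},\qquad x^sG(x)=o(x^{-\beta})\text{ as }x\to\infty.
\end{equation}
Let $\varphi$ be given by~\eqref{eq:phi} with $\sigma=\sgn G$.

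\paragraph{Step 1: The equation for the difference.}
By~\eqref{eq:profile},
\begin{equation*}
 x^2g=(1-\rho)M_g+J_{f_1}-J_{f_2}.
\end{equation*}
The function $\chi=-(\varphi/x)'$ satisfies $|\chi|\le Cx^{\beta-2}$ by~\eqref{eq:phi:prop}. Moreover, $\int x^{\beta-2}M_{|g|}\dd x=(1-\beta)^{-1}\int x^\beta|g|\dd x$. By Proposition~\ref{Prop:bounds}, we may therefore multiply by $\chi$, integrate, and apply~\eqref{eq:test:M} to $g$ and~\eqref{eq:test:J} to $f_1$ and $f_2$. Since $K\Delta_\varphi$ is symmetric and
\begin{equation*}
 f_1(x)f_1(y)-f_2(x)f_2(y)=g(x)h(y)+h(x)g(y),
\end{equation*}
the result is
\begin{equation}\label{eq:weak}
 \int(x\varphi'-\rho\varphi)g\dd x=\int h(y)\int K(x,y)\Delta_\varphi(x,y)g(x)\dd x\dd y.
\end{equation}
The double integral converges absolutely by~\eqref{eq:Delta} and Proposition~\ref{Prop:bounds}(ii), because $|g|\le2h$.

\paragraph{Step 2: The left-hand side.}
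Fubini's theorem gives
\begin{equation*}
 \int\varphi g\dd x=\int t^{\beta+s-1}\sigma(t)G(t)\dd t=D.
\end{equation*}
Next, $|G|'=\sigma G'=-x^{-s}\sigma g$ almost everywhere, so
\begin{equation*}
 \int x^\beta\sigma g\dd x=-\int x^{\beta+s}|G|'\dd x=(\beta+s)D.
\end{equation*}
The boundary terms vanish by~\eqref{eq:G}. Since $x\varphi'-\rho\varphi=x^\beta\sigma-(s+\rho)\varphi$, the left-hand side of~\eqref{eq:weak} equals $(\beta-\rho)D$.

\paragraph{Step 3: The right-hand side.}
Fix $y>0$ and put $\Psi(x)=K(x,y)\Delta_\varphi(x,y)$. This function is locally Lipschitz. By~\eqref{eq:K} and~\eqref{eq:Delta}, it is $O(x^{\beta-\alpha})$ as $x\to0$ and $O(x^\alpha)$ as $x\to\infty$. For $0<x_0<x_1<\infty$, we use $g=-x^sG'$, $G=\sigma|G|$ and~\eqref{eq:pointwise} to obtain
\begin{equation*}
 \int_{x_0}^{x_1}\Psi g\dd x=-\bigl[x^sG\Psi\bigr]_{x_0}^{x_1}+\int_{x_0}^{x_1}x^{s-1}|G|\,\sigma\,(x\Psi'+s\Psi)\dd x\le-\bigl[x^sG\Psi\bigr]_{x_0}^{x_1}+\Lambda D.
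\end{equation*}
As $x_0\to0$ and $x_1\to\infty$, the boundary terms tend to zero by~\eqref{eq:G}, because $\alpha<\beta$. Hence the inner integral in~\eqref{eq:weak} is at most $\Lambda D$ for every $y$. Integrating against $h\ge0$ completes the proof.\qed

\section{The pointwise estimate -- Proof of Proposition~\ref{Prop:pointwise}}\label{Sec:pointwise}

The inequality~\eqref{eq:pointwise} is trivial where $\sigma(x)=0$, so let $\sigma(x)=\pm1$. Applying the identity in~\eqref{eq:phi:prop} at $x$ and at $x+y$ gives
\begin{equation*}
 (x\del_x+s)\Delta_\varphi=x(x+y)^{\beta-1}\sigma(x+y)-x^\beta\sigma(x)+sR,\qquad R=\frac y{x+y}\varphi(x+y)-\varphi(y).
\end{equation*}
By the product rule, for any $\beta$ and $s$ as in~\eqref{eq:par},
\begin{equation}\label{eq:key}
 \lambda:=\frac{\sigma(x)}{x^\beta}(x\del_x+s)(K\Delta_\varphi)\le K\Bigl((1+r)^{\beta-1}-1+s\frac{|R|}{x^\beta}\Bigr)+|x\del_xK|\frac{|\Delta_\varphi|}{x^\beta}.
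\end{equation}
We have to show that $\lambda\le13\eta$ for $\beta=1-\eta$ and $s=2\eta$. In this case $A=1/(1+\eta)\le1$ and $B\le2$.

The definition of $R$ gives $|R|\le2y^\beta$. Writing $R=\varphi(x+y)-\varphi(y)-\frac x{x+y}\varphi(x+y)$, we also get $|R|\le3xy^{\beta-1}$. Therefore
\begin{equation*}
 s\,x^{-\beta}|R|\le6\eta\,(r^\beta\wedge r^{-\eta}).
\end{equation*}
We insert this and $K=2+\eps W$ into~\eqref{eq:key}. Since $r^\beta\wedge r^{-\eta}\le1$, the constant part of $K$ contributes at most $12\eta$. Using~\eqref{eq:A2} and $6\eta\le1$ for the other part, we obtain
\begin{equation*}
 \lambda\le12\eta+\eps WE,\qquad E=(1+r)^{-\eta}-1+(r^\beta\wedge r^{-\eta})+x^{-\beta}|\Delta_\varphi|.
\end{equation*}
The two bounds in~\eqref{eq:Delta} yield
\begin{equation*}
 E\le4r^{-\eta}-1+\frac1{1+\eta}\le4r^{-\eta}-\frac\eta2\qquad\text{and}\qquad E\le4(1\wedge r)^\beta.
\end{equation*}
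Put $L=(8/\eta)^{1/\eta}$. For $r\ge L$ the first bound gives $E\le0$, so the size of $W$ plays no role. For $r\le L$ it follows from~\eqref{eq:A1} and $\alpha<\beta<1$ that
\begin{equation}\label{eq:W:bounded}
 W(x,y)(1\wedge r)^\beta\le2(1\vee r)^\alpha\le2L,
\end{equation}
and the second bound gives $\eps WE\le8\eps L\le\eta$. In both cases $\lambda\le13\eta$.\qed

\section{Two further consequences}\label{Sec:further}

This section is not needed for Theorem~\ref{Thm:main}. We take $s=0$, so that $A=1/\beta$ and $B=1$. Then~\eqref{eq:Delta} and~\eqref{eq:key} give
\begin{equation}\label{eq:key:0}
 \lambda\le K\bigl((1+r)^{\beta-1}-1\bigr)+|x\del_xK|\min\bigl\{\beta^{-1}+r^{\beta-1},\ (\beta^{-1}+1)(1\wedge r)^\beta\bigr\}.
\end{equation}

The restrictions $\alpha<1/2$ and $\rho>1/2$ were expected in~\cite{Thr21} to be technical. If the constant $C_W$ is positive, both can be removed.

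\begin{corollary}
Let $0\le\alpha<\rho<1$. Assume~\eqref{eq:A1} and~\eqref{eq:analytic}, and suppose that $\xi^\alpha w(\xi)\to C_W>0$ as $\xi\to0$ in $\C\setminus(-\infty,0]$. Then there is at most one normalised profile if $\eps$ is sufficiently small.
\end{corollary}

\begin{proof}
Fix $\beta$ as in~\eqref{eq:par}. For real $\xi>0$, apply Cauchy's estimate to $\zeta^\alpha w(\zeta)-C_W$ on the disc $|\zeta-\xi|\le\xi/2$. It shows that $\xi^\alpha(\alpha w+\xi w')\to0$ as $\xi\downarrow0$. Thus $|x\del_xW|/W\to\alpha$ as $r\to\infty$, and~\eqref{eq:key:0} gives $\lambda\le\eps W(-1+\alpha/\beta+o(1))$. Hence $\lambda\le0$ for $r\ge L$, with some $L\ge1$ independent of $\eps$. For $r\le L$, Lemma~\ref{Lem:Pick} and~\eqref{eq:W:bounded} give $\lambda\le\Lambda:=2\eps L(\beta^{-1}+1)$. Propositions~\ref{Prop:bounds} and~\ref{Prop:distance} then force $D=0$ as soon as $\Lambda\rho<\beta-\rho$.
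\end{proof}

For a range of $\rho$, the method also reaches the Brownian kernel itself.

\begin{corollary}
For the kernel~\eqref{eq:Brown} and $\rho\in(1/3,4/7]$ there is at most one normalised profile.
\end{corollary}

\begin{proof}
Here $\alpha=1/3$ and $\eps=1$, and $\beta=2/3$ satisfies~\eqref{eq:par}. With $t=r^{1/3}$ we have $K=(1+t)^2/t$ and $|x\del_xK|=|t-t^{-1}|/3$. For $t\ge1$, \eqref{eq:key:0} gives
\begin{equation*}
 \lambda\le-\frac{(t-1)(1+t)^2}{t^2}+\frac56\,\frac{(t-1)(1+t)}t\le0.
\end{equation*}
For $t\le1$ it gives $\lambda\le\frac56(t-t^3)\le\Lambda:=5/(9\sqrt3)<1/3$. Since $\inf K=4$, Propositions~\ref{Prop:bounds} and~\ref{Prop:distance} yield $(2/3-\rho)D\le\Lambda\rho D/2$. For $\rho\le4/7$ we have $2/3-\rho\ge\rho/6>\Lambda\rho/2$, so $D=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLT21}
J.~A. Ca\~nizo, B.~Lods, and S.~Throm.
\newblock Contractivity for Smoluchowski's coagulation equation with solvable kernels.
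\newblock arXiv:2003.11848, 2020.

\bibitem{CaT21}
J.~A. Ca\~nizo and S.~Throm.
\newblock The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel.
\newblock arXiv:1910.08015, 2019.

\bibitem{FoL06}
N.~Fournier and Ph.~Lauren\c{c}ot.
\newblock Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels.
\newblock {\em J. Funct. Anal.}, 233(2):351--379, 2006.

\bibitem{Lau18}
Ph.~Lauren\c{c}ot.
\newblock Uniqueness of mass-conserving self-similar solutions to Smoluchowski's coagulation equation with inverse power law kernels.
\newblock {\em J. Stat. Phys.}, 171(3):484--492, 2018.

\bibitem{MeP04}
G.~Menon and R.~L. Pego.
\newblock Approach to self-similarity in Smoluchowski's coagulation equations.
\newblock {\em Comm. Pure Appl. Math.}, 57(9):1197--1232, 2004.

\bibitem{NTV15}
B.~Niethammer, S.~Throm, and J.~J.~L. Vel\'azquez.
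\newblock A revised proof of uniqueness of self-similar profiles to Smoluchowski's coagulation equation for kernels close to constant.
\newblock arXiv:1510.03361, 2015.

\bibitem{NTV16}
B.~Niethammer, S.~Throm, and J.~J.~L. Vel\'azquez.
\newblock Self-similar solutions with fat tails for Smoluchowski's coagulation equation with singular kernels.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33(5):1223--1257, 2016.

\bibitem{NiV13}
B.~Niethammer and J.~J.~L. Vel\'azquez.
\newblock Self-similar solutions with fat tails for Smoluchowski's coagulation equation with locally bounded kernels.
\newblock {\em Comm. Math. Phys.}, 318(2):505--532, 2013.

\bibitem{NiV14}
B.~Niethammer and J.~J.~L. Vel\'azquez.
\newblock Uniqueness of self-similar solutions to Smoluchowski's coagulation equations for kernels that are close to constant.
\newblock {\em J. Stat. Phys.}, 157(1):158--181, 2014.

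\bibitem{Smo17}
M.~von Smoluchowski.
\newblock Versuch einer mathematischen Theorie der Koagulationskinetik kolloider L\"osungen.
\newblock {\em Z. Phys. Chem.}, 92:129--168, 1917.

\bibitem{Thr17}
S.~Throm.
\newblock Precise tail behaviour of self-similar profiles with infinite mass for Smoluchowski's coagulation equation.
\newblock arXiv:1703.09192, 2017.

\bibitem{Thr19}
S.~Throm.
\newblock Stability and uniqueness of self-similar profiles in $L^1$ spaces for perturbations of the constant kernel in Smoluchowski's coagulation equation.
\newblock arXiv:1902.10000, 2019.

\bibitem{Thr21}
S.~Throm.
\newblock Uniqueness of fat-tailed self-similar profiles to Smoluchowski's coagulation equation for a perturbation of the constant kernel.
\newblock {\em Mem. Amer. Math. Soc.}, 271(1328), 2021. arXiv:1704.01949.

\end{thebibliography}

\end{document}
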